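\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Pen}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title[Real solutions of systems with five monomials]{The maximal number of real solutions of bivariate systems with five monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sharp fewnomial bound for the real solutions of two equations in two variables with five monomials in total. If the differences of the exponents span a sublattice of odd index, then such a system has at most $15$ nondegenerate solutions in $(\R^*)^2$, and there are systems with exactly $15$.

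To a system we associate a real rational function of degree $3$ with five marked points. The fibers of this function parametrize the critical curve of the Gale dual system, and their position on the real circle controls the solutions in all four quadrants at once.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Descartes' rule of signs bounds the number of real roots of a polynomial in terms of its number of monomials. Khovanskii \cite{Kh} proved that such a bound exists for every system of $n$ real Laurent polynomials in $n$ variables with $n+k+1$ monomials in total. The problem of finding the sharp bound has two classical versions. In the first, one counts the nondegenerate solutions in the positive orthant. In the second, one counts the nondegenerate solutions in the whole real torus $(\R^*)^n$, assuming that the differences of the exponents span a sublattice of odd index in $\Z^n$. Without this assumption the second version reduces to the first, since replacing every variable by its square copies the positive solutions to all the orthants.

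For the second version, the sharp bound is $2k+1$ when $n=1$, by Descartes' rule. It is $2n+1$ when $k=1$, by the work of Bertrand, Bihan and Sottile \cite{BeBS}. In general, Bates, Bihan and Sottile \cite{BaBS} proved that there are fewer than $\frac{e^4+3}{4}\,2^{\binom k2}n^k$ nondegenerate real solutions. In the first remaining case, $n=k=2$, this gives $115$.

The positive solutions in the case $n=k=2$ have been studied extensively. Haas \cite{Haas} found two trinomials with five positive solutions, and Li, Rojas and Wang \cite{LRW} showed that two trinomials cannot have more. For arbitrary systems with five monomials, Bihan and Sottile \cite{BS} proved that there are at most $15$ positive solutions, and El Hilany \cite{EH} constructed a system with $7$. Recently M.~Wang and J.~Wang \cite{WW} proved that the sharp bound is $8$. Applied to each quadrant, their theorem bounds the number of real solutions by $32$. To our knowledge, this was the best available bound.

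\vskip10pt

We solve the second version of the problem for $n=k=2$: \emph{the maximal number of nondegenerate solutions in $(\R^*)^2$ is $15$} (Theorem~\ref{thm:main}). It is attained by systems of the form
\[
X^{5M}Y^2+BX^{2M}+CY^{2M}-C=X^2Y^{5M}+CX^{2M}+BY^{2M}-C=0,
\]
where $M$ is a large odd integer.

For the upper bound we start, as in \cite{BS,BaBS}, from Gale duality and the Khovanskii--Rolle argument. We identify the Gale dual plane with the plane of quadratic polynomials. The exponents then become a pencil of cubics, that is, a real rational function $g$ of degree $3$. The proof splits according to whether the real dessin $g^{-1}(\RP^1)$ has non-real edges. Real dessins were used by Orevkov \cite{Or} for algebraic curves and by Bihan \cite{Bi07} for systems with $k=1$. In one exceptional configuration we count zeros by the argument principle, as Petrov \cite{Pe} did for Abelian integrals. Estimates for a single orthant are the subject of \cite{Bi26,WW}; our proof does not use them.

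\vskip10pt

In Section~\ref{sec:gale}, we pass from a system to a pencil of cubics and to four chambers of an arrangement of five lines.

In Section~\ref{sec:conic}, we describe the critical curve, which is a conic, and bound the total number of its arcs and cusps in the four chambers.

In Section~\ref{sec:chamber}, we bound the number of solutions in a chamber in terms of these arcs and cusps.

Finally, in Section~\ref{sec:main}, we treat the exceptional configuration, construct the systems with $15$ solutions and deduce the theorem.

\section{Sparse systems and pencils of cubics}\label{sec:gale}

This section presents the Gale duality of \cite{BS,BaBS} in coordinates adapted to five monomials.

\subsection{The dual system}
Consider a system
\begin{equation}\label{eq:system}
\sum_{i=1}^5 u_i\,x^{a_i}=0,\qquad u_i\in\R^2,\quad a_i\in\Z^2,\quad x\in(\R^*)^2,
\end{equation}
such that the differences $a_i-a_j$ span a sublattice of finite odd index. A solution is \emph{nondegenerate} if the Jacobian determinant does not vanish at it. Such solutions survive small perturbations. Hence, in proving an upper bound, we may assume that $u_i=\gamma_i(1,s_i)$ with $\gamma_i\neq0$ and $s_1<\dots<s_5$.

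Put $W(t)=\prod_i(t-s_i)$, and let $V_d$ be the space of real polynomials of degree at most $d$. We regard its elements as binary forms of degree $d$, so that a non-zero element has $d$ roots in $\CP^1$. For $d\le3$, evaluation at the points $s_i$ embeds $V_d$ in $\R^5$. We endow $\R^5$ with the nondegenerate pairing
\[
\langle v,w\rangle=\sum_i\frac{v_iw_i}{W'(s_i)}.
\]
The residue theorem and a dimension count give $V_d^\perp=V_{3-d}$. Therefore $x$ solves \eqref{eq:system} if and only if
\begin{equation}\label{eq:q}
\gamma_iW'(s_i)\,x^{a_i}=q(s_i),\qquad i=1,\dots,5,
\end{equation}
for some $q\in V_2$.

The vector $(1,\dots,1)$ and the two vectors formed by the coordinates of the $a_i$ span a $3$-dimensional subspace of $\R^5$. Its orthogonal complement $\Pen$ is a $2$-dimensional subspace of $V_3$, which we call \emph{the pencil}. For $p\in\Pen$, put
\[
\beta_i(p)=\frac{p(s_i)}{W'(s_i)},\qquad
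F_p(q)=\sum_{i=1}^5\beta_i(p)\log|q(s_i)|-\eta(p),
\]
where $\eta\in\Pen^*$ is given by $\eta(p)=\sum_i\beta_i(p)\log|\gamma_iW'(s_i)|$. Since $\sum_i\beta_i=0$, the function $F_p$ is well defined on the complement of the five lines $L_i=\{q(s_i)=0\}$ in the projective plane $\mathbb P(V_2)$. Fix a basis $\lambda_1,\lambda_2$ of $\Pen$, and put
\[
\Phi=(F_{\lambda_1},F_{\lambda_2}),\qquad g=\lambda_1/\lambda_2.
\]

\subsection{Chambers}
A \emph{chamber} is a connected component of the complement of the lines $L_i$. It is determined by the signs of the numbers $q(s_i)$, up to a simultaneous change. We call this datum the \emph{class} of the chamber. It is an element of the group $S=(\Z/2\Z)^5/\langle e_1+\dots+e_5\rangle$, where $e_1,\dots,e_5$ is the standard basis.

Since the index of the lattice is odd, the homomorphism $\{\pm1\}^2\to S$ that sends $\varepsilon$ to the signs of the $\varepsilon^{a_i}$ is injective. Let $E$ be its image. By \eqref{eq:q}, the four quadrants of $(\R^*)^2$ correspond to the four elements of a coset of $E$.

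\begin{df}
A chamber is \emph{admissible} if its class belongs to this coset. We denote by $N_\Delta$ the number of zeros of $\Phi$ in a chamber $\Delta$.
\end{df}

\begin{lm}\label{lm:gale}
The assignment $x\mapsto[q]$ given by \eqref{eq:q} maps the nondegenerate solutions of \eqref{eq:system} injectively to the nondegenerate zeros of $\Phi$ in the admissible chambers.
\end{lm}

\begin{proof}
Put $z_i=\gamma_iW'(s_i)x^{a_i}$. The map $x\mapsto[z]$ sends different quadrants to different orthants of $\RP^4$. Taking logarithms shows that it maps each quadrant diffeomorphically onto the surface defined in that orthant by the two independent equations $\sum_i\beta_i(\lambda_j)\log|z_i|=\eta(\lambda_j)$. The nondegenerate solutions of \eqref{eq:system} and the nondegenerate zeros of $\Phi$ both correspond to the transversal intersection points of this surface with the plane $\mathbb P(V_2)$.
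\end{proof}

From now on, indices are taken modulo $5$. The points $s_i$ divide $\RP^1$ into five open intervals $I_a=(s_a,s_{a+1})$. There are eleven chambers:
\begin{itemize}
\item The chamber $\Delta_0$ consists of the quadratics whose roots are non-real or lie in the same interval. It is a pentagon with sides on $L_1,\dots,L_5$, in this cyclic order.
\item For $a\ne b$, the chamber $\Delta_{ab}\cong I_a\times I_b$ consists of the quadratics with one root in $I_a$ and one in $I_b$. Its sides lie on $L_a,L_{a+1},L_b,L_{b+1}$. It is a triangle if the two intervals are adjacent. Otherwise it is a quadrilateral, in which the sides on $L_a$ and $L_{a+1}$ are opposite.
\end{itemize}

If $t_1,t_2\in\CP^1$ are the roots of $q$, then
\begin{equation}\label{eq:psi}
F_p(q)=\psi_p(t_1)+\psi_p(t_2)-\eta(p),\qquad\text{where }\ \psi_p(t)=\sum_i\beta_i(p)\log|t-s_i|.
\end{equation}
The function $\psi_p$ is harmonic on $\CP^1\setminus\{s_1,\dots,s_5\}$, and on $\RP^1$ we have $d\psi_p=p\,dt/W$. Comparing the limits of $\psi_p$ at the two ends of $I_a$, we obtain the following rule.

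\begin{lm}\label{lm:sign}
Suppose that $p$ vanishes at none of the $s_i$. Then $\beta_a(p)\beta_{a+1}(p)<0$ if and only if $p$ has an even number of roots in $I_a$, counted with multiplicity. \qed
\end{lm}

\subsection{General position}\label{ssec:generic}
Nondegenerate zeros of $\Phi$ survive small perturbations of $\Pen$ and $\eta$. We keep the points $s_i$ and the admissible chambers fixed, and take $\Pen$ generic in the following sense:
\begin{enumerate}
\item the pencil has no base point, so that $g$ has degree $3$;
\item the five values $g(s_i)$ are distinct regular values of $g$;
\item no three of the five points $P_m=\beta_1+\dots+\beta_m\in\Pen^*$ are collinear.
\end{enumerate}
Here $P_0=P_5=0$. We denote by $p_i$ a non-zero member of $\Pen$ that vanishes at $s_i$. It is unique up to scaling, and $\beta_j(p_i)\ne0$ for $j\neq i$.

The proofs below use finitely many members $p$ of $\Pen$, all chosen independently of $\eta$. We take $\eta$ generic with respect to these choices. By Sard's theorem, we may then assume that $0$ is a regular value of $\Phi$, of each of these functions $F_p$, of their restrictions to the conic of the next section, and of the restriction of $F_{p_1}$ to $L_1$. It is enough to prove, under these assumptions, that the sum of the numbers $N_\Delta$ over the admissible chambers is at most $15$.

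\section{The critical conic}\label{sec:conic}

\subsection{Poles, arcs and cusps}
For $s\in\CP^1$, put
\[
q_s(t)=\frac{\lambda_1(s)\lambda_2(t)-\lambda_2(s)\lambda_1(t)}{t-s}.
\]
The roots of $q_s$ are the two other points of the fiber of $g$ through $s$. The map $s\mapsto[q_s]$ is injective and is given by quadratic forms without common zeros. Hence it parametrizes a non-singular conic. For real $s$, we put $h_p(s)=F_p(q_s)$.

The quadratic $\ell_i(s)=q_s(s_i)$ is proportional to $p_i(s)/(s-s_i)$. The ten roots of $\ell_1,\dots,\ell_5$ are distinct from each other and from the points $s_j$.

\begin{lm}\label{lm:critical}
\begin{enumerate}
\item For $p\neq0$, a point $[q]$ of a chamber is critical for $F_p$ if and only if $q$ divides $p$. In particular, the critical points of $\Phi$ are the points of the conic.
\item There is a non-zero binary form $\kappa$ of degree $5$ such that
\[
dh_p=\frac{p\,\kappa}{\ell_1\cdots\ell_5}\,ds\qquad\text{for every }p\in\Pen.
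\]
\item If $[q_s]$ lies in a chamber and $\kappa(s)\neq0$, then $\Phi$ has a fold at $[q_s]$. That is, it takes the form $(v,w)\mapsto(v,w^2)$ in suitable local coordinates.
\end{enumerate}
\end{lm}

\begin{proof}
The derivative of $F_p$ at $q$ in a direction $r\in V_2$ is $\langle p/q,r\rangle$. It vanishes for all $r$ if and only if $p/q$ agrees at the five points $s_i$ with an element of $V_2^\perp=V_1$. Since $p$ has degree $3$, this means that $q$ divides $p$. This proves (1).

The rational form $dh_p$ has at most simple poles, located at the roots of the $\ell_i$. Thus $dh_p=R_p\,ds/(\ell_1\cdots\ell_5)$, where $R_p$ is a binary form of degree $8$ that depends linearly on $p$. By (1), $R_p(s)=0$ whenever $p(s)=0$ and $[q_s]$ lies in a chamber. Hence $\lambda_2R_{\lambda_1}=\lambda_1R_{\lambda_2}$. As $\lambda_1$ and $\lambda_2$ are coprime, $R_p=p\kappa$ for a form $\kappa$ of degree $5$. It is non-zero because $dh_p$ has residue $\beta_i(p)$ at each root of $\ell_i$.

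The non-zero rational form $dF_{\lambda_1}\wedge dF_{\lambda_2}$ has at most simple poles along the five lines, so its divisor of zeros has degree at most $2$. It therefore vanishes simply along the conic. If $\kappa(s)\ne0$, then by (2) the restriction of $\Phi$ to the conic is an immersion at $s$. These two conditions characterize folds \cite{Wh}.
\end{proof}

\begin{df}
A \emph{pole with label $i$} is a real root of $\ell_i$. If there are poles, they divide $\RP^1$ into open intervals, called \emph{arcs}; otherwise there are no arcs. A \emph{cusp} is a real root of $\kappa$. For a chamber $\Delta$, put
\[
K_\Delta=\{s\in\RP^1\mid [q_s]\in\Delta\}.
\]
We denote by $\alpha_\Delta$ the number of arcs contained in $K_\Delta$, and by $c_\Delta$ the number of cusps in $K_\Delta$, counted with multiplicity.
\end{df}

\subsection{Arcs and cusps in the admissible chambers}
The hypothesis on the lattice restricts how often the conic can visit the admissible chambers.

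\begin{prop}\label{prop:eleven}
The sum of the numbers $\alpha_\Delta+c_\Delta$ over the admissible chambers is at most $11$.
\end{prop}

\begin{proof}
Call an arc admissible if it lies in $K_\Delta$ for an admissible chamber $\Delta$, and let $\alpha$ be the number of such arcs. There are at most five cusps, so we may assume that $\alpha\ge7$.

Let $\bar e_i$ be the image of $e_i$ in $S/E\cong(\Z/2\Z)^2$. Call a label $i$, and the poles that carry it, \emph{free} if $\bar e_i=0$. Let $f$ be the number of free labels. The elements $\bar e_i$ generate $S/E$ and add up to zero. Hence $f\leq2$, and if $f=2$, the three non-zero elements $\bar e_i$ are distinct.

When $s$ crosses a pole with label $i$, the class of $q_s$ changes by $e_i$. The admissible arcs separate the poles into $\alpha$ groups, and in each group the elements $\bar e_i$ add up to zero. A group with one pole consists of a free pole. In a larger group, the first and the last poles are not free. Therefore
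\[
\alpha\le 2f+\tfrac12(10-2f)=5+f.
\]
It follows that $\alpha=7$, that $f=2$, and that three groups consist of exactly two non-free poles. The two poles of such a group have the same label, and they bound a non-admissible arc.

Let $A$ be one of these three arcs, let $i$ be the label of its ends, and fix a free label $j$. Since $\beta_i(p_j)\neq0$, the function $h_{p_j}$ has the same infinite limit at both ends of $A$. By Lemma~\ref{lm:critical}, the arc $A$ contains a cusp or a root of $p_j$. The only real root of $p_j$ that is not a pole is $s_j$, and it lies in at most one of the three arcs. So at least two cusps lie in non-admissible arcs, and the sum is at most $7+3$.
\end{proof}

\section{Solutions in a chamber}\label{sec:chamber}

The aim of this section is to prove, with one exception, the inequality
\begin{equation}\label{eq:main}
N_\Delta\le 1+\alpha_\Delta+c_\Delta.
\end{equation}

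\subsection{The Khovanskii--Rolle count}
Consider an analytic function on a one-dimensional manifold with finitely many components. Assume that it has finitely many critical points and vanishes at none of them. A \emph{lap} is a maximal interval of monotonicity. The number of laps equals the number of local extrema plus the number of non-compact components, and each lap contains at most one zero. We call a local extremum \emph{idle} if it is a positive minimum or a negative maximum. The two laps adjacent to an idle extremum contain no zero.

\begin{df}
A member $p\in\Pen$ is \emph{regular} if its roots are simple and none of them is a cusp or a point $s_i$. Given a chamber $\Delta$ and a member $p\ne0$, we denote by
\begin{itemize}
\item $\nu$ the number of non-compact components of the smooth curve $Z=\{F_p=0\}\subset\Delta$,
\item $z$ the number of zeros of $h_p$ in $K_\Delta$,
\item $\tau$ the number of roots of $p$ in $K_\Delta$.
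\end{itemize}
\end{df}

\begin{lm}\label{lm:ends}
If $p$ is regular, then $2\nu$ is the number of vertices $L_i\cap L_j$ of $\Delta$ such that $\beta_i(p)\beta_j(p)<0$. In particular $\nu\leq2$. If moreover $\Delta=\Delta_{ab}$ and $\beta_a(p)\beta_{a+1}(p)<0$, then $\nu\le1$.

If $p=p_1$, then $2\nu$ is the number of such vertices that do not lie on $L_1$, plus the number of zeros of $F_p$ on the side of $\Delta$ contained in $L_1$, if there is one.
\end{lm}

\begin{proof}
We count the ends of $Z$. If $\beta_i(p)\ne0$, then $F_p$ tends to infinity at the interior points of a side on $L_i$. Near a vertex we have $F_p=\beta_i(p)\log v+\beta_j(p)\log w$ up to a smooth function, where $v,w>0$ are local coordinates. So $Z$ has exactly one end there if $\beta_i(p)\beta_j(p)<0$, and none otherwise. The function $F_{p_1}$ extends smoothly across the side on $L_1$. Each of its zeros on this side is simple and gives one end.

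Finally, there are at most two sign changes around a triangle. There are exactly two around a quadrilateral in which two opposite sides have opposite signs.
\end{proof}

\begin{lm}\label{lm:rolle}
If $p$ is regular or $p=p_1$, then $N_\Delta\leq\nu+z$. If $p$ is regular, then $z\le\alpha_\Delta+c_\Delta+\tau$. In particular, \eqref{eq:main} holds if $\nu+\tau\le1$ for some regular member.
\end{lm}

\begin{proof}
Complete $p$ to a basis $p,\tilde p$ of $\Pen$. The zeros of $\Phi$ in $\Delta$ are the zeros of $F_{\tilde p}$ on $Z$. The critical points of this restriction are the $z$ intersection points of $Z$ with the conic, so it has at most $\nu+z$ laps. By Lemma~\ref{lm:critical}, the function $h_p$ has at most $\alpha_\Delta+c_\Delta+\tau$ laps on $K_\Delta$.
\end{proof}

\subsection{Non-hyperbolic pencils}

\begin{df}
The pencil is \emph{hyperbolic} if $g^{-1}(\RP^1)=\RP^1$, that is, if its non-zero members have only real roots.
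\end{df}

\begin{prop}\label{prop:nonhyp}
If the pencil is not hyperbolic, then \eqref{eq:main} holds for every chamber.
\end{prop}

\begin{proof}
Choose a regular member $p$ with a single real root $\sigma$. The quadratic $q_\sigma$ has non-real roots, so $\sigma\in K_{\Delta_0}$.

For a chamber $\Delta_{ab}$ we thus have $\tau=0$. One of the intervals $I_a,I_b$ contains no root of $p$, so $\nu\le1$ by Lemmas~\ref{lm:sign} and~\ref{lm:ends}. Lemma~\ref{lm:rolle} applies.

Let now $\Delta=\Delta_0$, so that $\tau=1$ and $\nu\le2$. Suppose that $N_\Delta\ge\alpha_\Delta+c_\Delta+2$. Then neither inequality of Lemma~\ref{lm:rolle} can be improved by $2$. A multiple root of $\kappa$ in $K_\Delta$ would give such an improvement, and so would an idle extremum. Hence all the cusps in $K_\Delta$ are simple, and neither $h_p$ on $K_\Delta$ nor $F_{\tilde p}$ on $Z$ has an idle extremum.

The function $h_p$ tends to infinity at the poles, so a lap without a zero would end at an idle extremum. Thus the two laps adjacent to $\sigma$ contain zeros of $h_p$. These zeros bound a closed interval $J\subset K_\Delta$ that contains $\sigma$ and no cusp. Replacing $p$ by $-p$ if necessary, we assume that $X_0=h_p(\sigma)$ is positive.

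\vskip5pt
\emph{Step 1: the image of $J$ has parallel tangents at two points with the same abscissa.}
Use the coordinates $(X,Y)=(F_p,F_{\tilde p})$ on the target of $\Phi$. The image of $J$ is an immersed curve. It is the union of two graphs $Y=Y_1(X)$ and $Y=Y_2(X)$ over $[0,X_0]$, which meet at $X=X_0$. We number them so that $Y_1<Y_2$ for $X$ slightly less than $X_0$.

The map $\Phi$ has a fold at $[q_s]$ for every $s\in J$. So it sends a neighborhood of $[q_s]$ to one side of the curve, and this side depends continuously on $s$. Near $[q_\sigma]$, the root $t$ of $q$ in the upper half-plane is a local coordinate, and $F_p=2\psi_p(t)-\eta(p)$ by \eqref{eq:psi}. This function is harmonic and non-constant, so it has no local maximum. Hence, at $\sigma$, the side of the fold is the side of increasing $X$. By continuity, it is the side $Y\le Y_1(X)$ along the first graph and the side $Y\geq Y_2(X)$ along the second.

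It follows that $Y_1(0)$ is a local maximum value of $F_{\tilde p}$ on $Z$, and that $Y_2(0)$ is a local minimum value. These extrema are not idle, so $Y_1(0)>0>Y_2(0)$. The function $Y_2-Y_1$ is therefore negative at $0$, positive just before $X_0$, and zero at $X_0$. Its derivative vanishes at some point of $(0,X_0)$. By Lemma~\ref{lm:critical}, the slope of the curve at the parameter $s$ is $\tilde p(s)/p(s)$. We obtain points $\sigma',\sigma''\in J$, on different sides of $\sigma$, such that
\begin{equation}\label{eq:pair}
h_p(\sigma')=h_p(\sigma''),\qquad g(\sigma')=g(\sigma'').
\end{equation}

\vskip5pt
\emph{Step 2: the equalities \eqref{eq:pair} are incompatible.}
Let $t$ be the third point of the fiber through $\sigma'$ and $\sigma''$. The roots of $q_{\sigma'}$ are $\sigma'',t$, and those of $q_{\sigma''}$ are $\sigma',t$. By \eqref{eq:psi} and \eqref{eq:pair}, we have $\psi_p(\sigma')=\psi_p(\sigma'')$.

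Let $J'\subset J$ be the closed interval bounded by $\sigma'$ and $\sigma''$. The function $\tilde p/p$ takes equal finite values at its ends and has exactly one simple pole in it. Hence it maps $J'$ onto $\RP^1$, and $J'$ contains a root of every $p_i$. Since $J'\subset K_\Delta$, the fiber through an end of $J'$ contains no $s_i$, and no root of $\ell_i$ lies in $J'$. So all five points $s_i$ lie in the interior of $J'$.

The complementary interval $\RP^1\setminus J'$ therefore contains no root of $W$ and no root of $p$. So $\psi_p$ is strictly monotone on it, which contradicts $\psi_p(\sigma')=\psi_p(\sigma'')$.
\end{proof}

\subsection{Hyperbolic pencils}
Let the pencil be hyperbolic. Then $g$ has no real critical point, and it restricts to a three-fold covering of $\RP^1$. We identify the source circle with $\R/3\Z$ in such a way that the fibers are the cosets of $\Z$. This defines the lengths $|I_a|$, whose sum is $3$. None of them is an integer, because the values $g(s_i)$ are distinct.

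\begin{df}
A hyperbolic pencil is \emph{exceptional} if $|I_a|>2$ for some $a$.
\end{df}

\begin{prop}\label{prop:hyp}
If the pencil is hyperbolic, then \eqref{eq:main} holds for every chamber $\Delta_{ab}$. If moreover it is not exceptional, then \eqref{eq:main} also holds for $\Delta_0$.
\end{prop}

\begin{proof}
In each case we find a regular member with $\nu+\tau\leq1$.

\vskip5pt
\emph{Case 1:} the chamber is $\Delta_{ab}$, and some regular member has no root in $I_a$ or no root in $I_b$. For this member $\tau=0$, and $\nu\le1$ by Lemmas~\ref{lm:sign} and~\ref{lm:ends}.

\vskip5pt
\emph{Case 2:} the chamber is $\Delta_{ab}$, and every regular member has a root in each of $I_a$ and $I_b$. One of the two components of $\RP^1\setminus(I_a\cup I_b)$ contains two or four of the points $s_i$, and hence one or three of the intervals. Choose a regular member $p$ with a root in one of these intervals. Then $\tau=1$. This component contains an even number of intervals without roots of $p$. By Lemma~\ref{lm:sign}, the numbers $\beta_a(p),\beta_{a+1}(p),\beta_b(p),\beta_{b+1}(p)$ all have the same sign, so $\nu=0$.

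\vskip5pt
\emph{Case 3:} the chamber is $\Delta_0$, and all the lengths are less than $2$. The fibers with two points in $I_a$ form a subset of $\R/\Z$ of measure $\max(|I_a|-1,0)$. At most two of these measures are positive, and their sum is less than $1$. So some regular member has its roots in three different intervals. For this member $\tau=0$, and $\nu=1$ by Lemmas~\ref{lm:sign} and~\ref{lm:ends}.
\end{proof}

\section{Real systems with five monomials}\label{sec:main}

\subsection{Exceptional pencils}
In this subsection the pencil is exceptional. After a cyclic renumbering, we assume that $|I_0|>2$. The fifteen points of the fibers through $s_1,\dots,s_5$ are real. Their labels repeat periodically along the circle, and $s_1,\dots,s_5$ are consecutive among them.

There are therefore ten arcs $A_0,\dots,A_9$, numbered cyclically so that $A_0$ contains all the points $s_i$ and the pole $r_m$ between $A_{m-1}$ and $A_m$ has label $m$ modulo $5$. Put $D_0=\Delta_0$, and $D_m=\Delta_{0m}$ for $m=1,\dots,4$. The class of $D_m$ is $e_1+\dots+e_m$, and hence
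\[
K_{D_m}=A_m\cup A_{m+5}.
\]
The conic does not meet the other six chambers. We write $N_m$ for $N_{D_m}$.

\begin{df}
Let $p$ be regular or equal to $p_1$. The \emph{height} of the arc $A_m$ is the number $P_m(p)$ defined in Subsection~\ref{ssec:generic}. For a real number $\theta$, a \emph{$\theta$-run} is a maximal sequence of cyclically consecutive arcs whose heights are all greater than $\theta$ or all less than $\theta$.
\end{df}

\begin{lm}\label{lm:runs}
The total number of zeros of $h_p$ on the arcs of height $\theta$ is at most the number of $\theta$-runs.
\end{lm}

\begin{proof}
We may assume that some arc has height $\theta$. Choose an affine coordinate $s$ such that $\infty\in A_0$, $h_p(\infty)\ne0$ and $r_1<\dots<r_{10}$. Consider in the upper half-plane the holomorphic function
\[
H(s)=\sum_{m=1}^{10}\beta_m(p)\log(s-r_m)+h_p(\infty)+\pi\theta\sqrt{-1}.
\]
It extends holomorphically across the arcs, and across the points $r_m$ with $\beta_m(p)=0$. On $A_m$, its real part is $h_p$ and its imaginary part is $\pi(\theta-P_m(p))$.

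Follow the boundary of the half-plane, avoiding the singular points and the real zeros of $H$ by small half-circles. Near a singular point, the imaginary part of $H$ is bounded, while its real part is large and has constant sign. So the argument of $H$ changes by $o(1)$ on the corresponding half-circle. Along a $\theta$-run, $H$ stays in an open half-plane, so its argument increases by at most $\pi$. Along the arcs of height $\theta$, the function $H$ is real, and each of its zeros decreases the argument by $\pi+o(1)$. By the argument principle, the total change is non-negative.
\end{proof}

We call an index $m$ \emph{extreme} if $P_m$ is a vertex of the convex hull of $P_0,\dots,P_4$.

\begin{lm}\label{lm:hull}
Of two indices that are distinct and not adjacent modulo $5$, at least one is extreme.
\end{lm}

\begin{proof}
Suppose that two such indices $m,m'$ are not extreme. By general position, $P_m$ is an interior point of the convex hull of the other four points. So there is a vector $v\in\R^5$ with $\sum_iv_i=0$ and $\sum_iv_iP_i=0$, such that $v_m<0$ and all the other coordinates are positive. Let $v'$ be a similar vector for $m'$.

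For every $t>0$, at least one of the coordinates $m,m'$ of $v+tv'$ is negative. The first is negative for small $t$ and the second for large $t$. By connectedness, both are negative for some $t$. The other three coordinates of this vector $w=v+tv'$ are positive.

Write $w_i=\xi_i-\xi_{i+1}$. Then $\sum_i\xi_i\beta_i=\sum_iw_iP_i=0$. The cyclic sequence $(\xi_i)$ has two local maxima and two local minima, and each maximum exceeds both minima. Since $\sum_i\beta_i=0$, we may add a constant to the $\xi_i$ so that they are non-zero and have four sign changes. Then $\xi_a\xi_{a+1}>0$ for exactly one index $a$.

There is a regular member $p$ with an odd number of roots in $I_a$ and an even number in every other interval. Indeed, if $a\neq0$, a member with a root in $I_a$ has its other two roots in $I_0$. If $a=0$, we take all three roots in $I_0$, which is possible because $|I_0|>2$. By Lemma~\ref{lm:sign}, the five products $\xi_i\beta_i(p)$ have the same sign. This contradicts $\sum_i\xi_i\beta_i=0$.
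\end{proof}

\begin{lm}\label{lm:exc}
The following bounds hold.
\begin{enumerate}
\item If $m\ne0$ is extreme, then $N_m\leq3$.
\item If $0$ is extreme, then \eqref{eq:main} holds for $\Delta_0$.
\item $N_0\le8$ and $N_0+N_1\le11$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $m$ be extreme. Choose a regular member $p$ such that $\theta=P_m(p)$ exceeds the other four heights. There are two $\theta$-runs, so $z\le2$ for the chamber $D_m$. Moreover $\beta_m(p)>0>\beta_{m+1}(p)$. If $m\neq0$, Lemma~\ref{lm:ends} gives $\nu\le1$, and (1) follows from Lemma~\ref{lm:rolle}.

If $m=0$, we get $N_0\le4$. As $\alpha_{\Delta_0}=2$, it remains to find a cusp in $A_0$. Take a regular member $p$ with a root in $I_1$. Its other roots lie in $A_1$ and $A_6$, which are contained in $I_0$. By Lemma~\ref{lm:sign}, $\beta_5(p)\beta_1(p)<0$, so $h_p$ has opposite infinite limits at the ends of $A_0$. Hence $p\kappa$ has an even number of roots in $A_0$, while $p$ has exactly one. This proves (2).

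For (3), first choose a regular member $p$ with $P_1(p)>0$ and $P_2(p)>0$. There are at most six $0$-runs, so $N_0\le\nu+z\leq2+6$.

Next take $p=p_1$. The arcs $A_0,A_1,A_5,A_6$ have height $0$, so there are again at most six $0$-runs. Thus the numbers $z$ of $D_0$ and $D_1$ add up to at most $6$. The pentagon $D_0$ has three vertices outside $L_1$, and the triangle $D_1$ has one. Their common side on $L_1$ consists of the quadratics with roots $s_1$ and $t$, where $t\in I_0\cup\{s_1\}\cup I_1$. On this side, $F_p$ equals $\psi_p(t)$ up to a constant. The form $d\psi_p=p_1\,dt/W$ has only two zeros, so $F_p$ has at most three zeros on the side. By Lemma~\ref{lm:ends}, the numbers $\nu$ of $D_0$ and $D_1$ add up to at most $\frac12(3+1+2\cdot3)=5$. Lemma~\ref{lm:rolle} gives $N_0+N_1\le11$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
The system \eqref{eq:system} has at most $15$ nondegenerate solutions.
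\end{prop}

\begin{proof}
By Lemma~\ref{lm:gale} and Subsection~\ref{ssec:generic}, it is enough to bound the sum $N$ of the numbers $N_\Delta$ over the admissible chambers. There are at most four such chambers. If all of them satisfy \eqref{eq:main}, then Proposition~\ref{prop:eleven} gives $N\le4+11=15$.

By Propositions~\ref{prop:nonhyp} and~\ref{prop:hyp} and Lemma~\ref{lm:exc}(2), the only remaining case is that of an exceptional pencil for which $0$ is not extreme. By Lemma~\ref{lm:hull}, the indices $2$ and $3$ are then extreme, and so is one of the indices $1$ and $4$. Reversing the cyclic numbering if necessary, we assume that $4$ is extreme. Lemma~\ref{lm:exc} gives
\[
N_0\le8,\qquad N_0+N_1\leq11,\qquad N_2,N_3,N_4\le3.
\]
Each chamber other than $D_0,\dots,D_4$ contains at most one zero of $\Phi$, by Proposition~\ref{prop:hyp}.

We may assume that $D_0$ is admissible, since all the other chambers satisfy \eqref{eq:main}. The classes of $D_0,\dots,D_4$ are affinely independent in $S\cong(\Z/2\Z)^4$, and the admissible classes form an affine plane. So at most three of these five chambers are admissible. If $D_1$ is admissible, then $N\le11+3+1$. Otherwise $N\le8+3+3+1$.
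\end{proof}

\subsection{Systems with fifteen solutions}
Like the example of Haas \cite{Haas}, our systems are symmetric in the two variables. We first obtain eleven solutions by perturbing the coefficients of a degenerate system. A perturbation of the exponents then creates four more.

\begin{lm}\label{lm:eleven}
There are real numbers $B,C$, with $C>0$ and $0<C-B<1$, such that the system
\begin{equation}\label{eq:base}
x^5+Bx^2+Cy^2-C=y^5+Cx^2+By^2-C=0
\end{equation}
has at least $11$ nondegenerate solutions in $(\R^*)^2$.
\end{lm}

\begin{proof}
We take $(B,C)$ close to $(2,3)$. For $(B,C)=(2,3)$, the solutions with $x=y$ are the roots of $x^5+5x^2-3$. This polynomial has a root in each of the intervals $(-2,-1)$, $(-1,0)$ and $(0,1)$. The Jacobian determinant at such a solution is $x^2(5x^3+10)(5x^3-2)$. Since $x^2(x^3+5)=3$, its vanishing would give $(x^3,x^2)=(-2,1)$ or $(x^3,x^2)=(\frac25,\frac59)$, and both are impossible. So these three solutions are nondegenerate, and they persist for nearby $(B,C)$.

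Near the point $(1,0)$, the second equation defines the smooth curve
\[
x=\bigl(1-(By^2+y^5)/C\bigr)^{1/2}.
\]
On this curve, the first polynomial becomes an analytic function
\[
G(y)=G_0+G_2y^2+G_4y^4+O(y^5),
\]
where
\[
G_0=1+B-C,\qquad G_2=C-\frac BC\Bigl(B+\frac52\Bigr),\qquad G_4=\frac{15B^2}{8C^2}.
\]
At $(B,C)=(2,3)$ we have $G_0=G_2=0$ and $G_4=\frac56$, and the Jacobian determinant of $(G_0,G_2)$ with respect to $(B,C)$ equals $-\frac16$. Hence, for small $\delta>0$, there are values $(B,C)$ tending to $(2,3)$ as $\delta\to0$, such that $G_0=\frac{10}3\delta^4$ and $G_2=-\frac{25}6\delta^2$. For these values,
\[
\delta^{-4}G(\delta v)\longrightarrow\tfrac56(v^2-1)(v^2-4)
\]
together with derivatives, uniformly for bounded $v$. So $G$ has four simple non-zero roots near $0$. They give four nondegenerate solutions near $(1,0)$, and by symmetry there are four more near $(0,1)$. Finally, $C-B=1-G_0$ lies in $(0,1)$.
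\end{proof}

\begin{prop}\label{prop:lower}
Let $B,C$ be as in Lemma~\ref{lm:eleven}. For every sufficiently large odd integer $M$, the system
\begin{equation}\label{eq:example}
X^{5M}Y^2+BX^{2M}+CY^{2M}-C=X^2Y^{5M}+CX^{2M}+BY^{2M}-C=0
\end{equation}
has at least $15$ nondegenerate solutions in $(\R^*)^2$. It has five monomials, and the differences of its exponents span $\Z^2$.
\end{prop}

\begin{proof}
The exponents are $(0,0)$, $(2M,0)$, $(0,2M)$, $(5M,2)$ and $(2,5M)$. The index of the lattice that they span divides the determinants $4M$ and $25M^2-4$, which are coprime.

Since $M$ is odd, the substitution $x=X^M$, $y=Y^M$ is a diffeomorphism of $(\R^*)^2$. It turns \eqref{eq:example} into the system obtained from \eqref{eq:base} by replacing $x^5$ and $y^5$ with $x^5|y|^{2/M}$ and $y^5|x|^{2/M}$. As $M\to\infty$, this system converges to \eqref{eq:base} in the $C^1$ topology on compact subsets of $(\R^*)^2$. So the eleven solutions persist.

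In the coordinates $(x,Y)$, the system \eqref{eq:example} reads
\[
x^5Y^2+Bx^2-C+CY^{2M}=0,\qquad Cx^2-C+BY^{2M}+|x|^{2/M}Y^{5M}=0.
\]
On compact subsets of $\{x>0,\ |Y|<1\}$, it converges in the $C^1$ topology to
\[
x^5Y^2+Bx^2-C=0,\qquad C(x^2-1)=0.
\]
The limit has two nondegenerate solutions $(1,\pm\sqrt{C-B})$ in this domain. They give two nondegenerate solutions of \eqref{eq:example}, for which $(x,y)\to(1,0)$ as $M\to\infty$. By symmetry, there are two more for which $(x,y)\to(0,1)$. For large $M$, these four solutions are different from the previous eleven.
\end{proof}

\begin{thm}[Sharp bound for the real solutions of systems with five monomials]\label{thm:main}
Consider a system of two real Laurent polynomials in two variables with five monomials in total, such that the differences of the exponents span a sublattice of odd index in $\Z^2$. Then the system has at most $15$ nondegenerate solutions in $(\R^*)^2$. This bound is attained, even by systems for which these differences span $\Z^2$.
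\end{thm}

\begin{proof}
Combine Propositions~\ref{prop:upper} and~\ref{prop:lower}.
\end{proof}

\end{document}
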